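# The fewest perfect matchings in braces and in $k$-extendable bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Zhou proved that a brace, that is, a 2-extendable bipartite graph, of sufficiently large order $2r$ has at least $(r-1)^2$ perfect matchings. We solve the corresponding problem for $k$-extendable bipartite graphs for every $k\ge2$, and show that the extremal graph is unique. For $k\ge3$ and large $r$ the minimum is $(k!)^2\binom{r-k}{k}$. For large braces we determine the three smallest possible numbers of perfect matchings and the graphs attaining them.

## 1. Introduction

Graphs are finite and simple, and $m(G)$ is the number of perfect matchings of $G$. A bipartite graph $G[A,B]$ has *rank* $r$ if $|A|=|B|=r$. A connected graph of order at least $2k+2$ is *$k$-extendable* if it has a matching with $k$ edges and every such matching extends to a perfect matching. The braces of rank at least three are exactly the 2-extendable bipartite graphs.

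The *biwheel* of rank $r\ge4$ consists of a cycle of length $2r-2$ and two hubs, joined respectively to the two colour classes of the cycle. It is a brace with $(r-1)^2$ perfect matchings. Joining the hubs gives the *extended biwheel*, which has $(r-1)^2+2$.

**Previous results.** De Carvalho, Lucchesi and Murty [1] proved $m(G)\ge(r-1)^2/2$ for braces of rank $r$, and conjectured $m(G)\ge(r-1)^2$ for large $r$. Feng and Zhou [2] proved this conjecture, with a threshold exceeding $10^{214}$. Their theorem does not identify the extremal braces. These quadratic bounds also apply to $k$-extendable bipartite graphs with $k\ge3$. I know of no earlier bound for that class that grows faster than $r^2$.

**New results.** Join two vertices by three internally disjoint paths with $2t_1,2t_2,2t_3$ internal vertices, where $t_1+t_2+t_3=r-2$. Add two hubs, joined respectively to the internal vertices in the two colour classes. Call the resulting graph $\Theta(t_1,t_2,t_3)$, and write $\Theta_r$ when the $t_i$ are as equal as possible.

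**Theorem 1.** *Let $G$ be a brace of rank $r\ge10^{40}$ other than the biwheel and the extended biwheel. Then*
$$m(G)\ge(r-2)^2+\lfloor r(r-1)/6\rfloor,$$
*with equality if and only if $G$ is the brace $\Theta_r$.*

This contains the theorem of [2]. It also shows that the biwheel is the unique minimiser, and that all but two braces of each large rank have at least $\frac76r^2-O(r)$ perfect matchings.

Let $J_{k,r}$ consist of $r-k$ disjoint edges $a_ib_i$ and two $k$-sets $U,W$, with every $b_i$ joined to all of $U$ and every $a_i$ joined to all of $W$. It has $(k!)^2\binom{r-k}{k}$ perfect matchings, and it is $k$-extendable for $r\ge3k$ by (P) below. This graph appears in [4, 5] in a different extremal problem.

**Theorem 2.** *For every $k\ge3$ there is $r_0(k)$ such that every $k$-extendable bipartite graph $G$ of rank $r\ge r_0(k)$ satisfies*
$$m(G)\ge(k!)^2\binom{r-k}{k},$$
*with equality if and only if $G\cong J_{k,r}$.*

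We also obtain a bound of the right order with no threshold.

**Theorem 3.** *For $k\ge2$, every $k$-extendable bipartite graph of rank $r$ has at least $\frac1k\left(\frac{r-k-1}{16}\right)^k$ perfect matchings.*

The thresholds are not optimised, and the exact minima at small ranks are not determined here.

**Method.** We dualise the Bethe lower bound for the permanent. The dual weights show that a graph with few perfect matchings is either close to a biwheel or is, apart from a small fraction of its vertices, an acyclic network. We then count systems of paths in that network.

No result of [2] is assumed, but three ideas come from there. That paper applies the Bethe bound, in primal form, to nearly cubic graphs. Our Lemma 7 adapts its path identity [2, Lemma 3.1], and our Lemma 10 refines [2, Lemma 4.1].

## 2. Quoted results

**(P)** (Plummer [7, 8].) For a bipartite graph $G[A,B]$ of rank $r\ge k+1$, the following are equivalent:

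- $G$ is $k$-extendable;
- $|N(X)|\ge\min\{r,|X|+k\}$ for every nonempty $X\subseteq A$;
- $G-U-W$ has a perfect matching for all $k$-sets $U\subseteq A$ and $W\subseteq B$.

Such a graph is $(k+1)$-connected and is $j$-extendable for $1\le j\le k$. In particular its minimum degree is at least $k+1$, and every proper spanning subgraph has fewer perfect matchings.

**(M)** (Minc [6].) A 1-extendable bipartite graph $H$ of rank $q$ has $m(H)\ge|E(H)|-2q+2$.

Put $f(p)=-p\log p+(1-p)\log(1-p)$ on $[0,1]$, with $0\log0=0$. Note that $f(1-p)=-f(p)$.

**(G)** (Gurvits [3, Theorem 2.2], building on Schrijver [10].) If nonnegative edge weights $p_{ab}$ on a bipartite graph $G$ sum to one at every vertex, then $\log m(G)\ge\sum_{ab}f(p_{ab})$.

**(V)** (Vontobel [11]; see also [3].) The function $\sum_i f(p_i)$ is concave on the probability simplex.

## 3. Dual weights

In Sections 3 and 4, $G[A,B]$ is $k$-extendable of rank $r$, with $k\ge2$.

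For $0<t\le\frac14$ define
$$\varphi_t(p)=f(p)+2p+p\log t,\qquad g(t)=\max_{0\le p\le1/2}\varphi_t(p).$$
Since $\varphi_t'(p)=\log\frac{t}{p(1-p)}$, the maximiser satisfies $p(1-p)=t$. Hence $p\le2t$ and $g(t)=2p+\log(1-p)$. On $[0,\frac12]$ we have $-p-p^2\le\log(1-p)\le-p-p^2/2$, so
$$t\le g(t)\le t+2t^2.\tag{1}$$

**Lemma 4.** *There are positive numbers $y_b$ ($b\in B$) and $\psi_a$ ($a\in A$), with $\min_b y_b=1$, such that the following hold, where $s_a=\sum_{b\in N(a)}y_b$.*

*(a) $m(G)\ge\prod_a\psi_a\big/\prod_b y_b$.*

*(b) $\psi_a\ge s_a/e$, and $\psi_a\ge y_b$ for all $b\in N(a)$.*

*(c) If $c\in N(a)$ and $0<\lambda\le1/(4s_a)$, then*
$$\log(\psi_a/y_c)\ge\sum_{b\in N(a)\setminus\{c\}}g(\lambda y_b)-g(\lambda y_c).$$

*Proof.* Let each $(p_{ab})_{b\in N(a)}$ range over the probability vectors on $N(a)$. Maximise $\sum f(p_{ab})$ subject to the affine constraints $\sum_a p_{ab}=1$ for $b\in B$.

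The objective is concave by (V). The average of all perfect matchings is a feasible point with all coordinates positive. So Lagrange multipliers exist [9, Theorem 28.2]; call them $\log y_b$. The maximum then equals $\sum_a\log\psi_a-\sum_b\log y_b$, where
$$\log\psi_a=\max_p\sum_{b\in N(a)}\bigl(f(p_b)+p_b\log y_b\bigr)$$
and $p$ ranges over the probability vectors on $N(a)$. Now (G) gives (a). Scaling all $y_b$ scales all $\psi_a$ by the same factor, so we may assume $\min y_b=1$.

For (b), take $p_b=y_b/s_a$ and use $(1-p)\log(1-p)\ge-p$. For the second inequality take $p$ to be a unit vector.

For (c), put $t_b=\lambda y_b$. For $b\ne c$ let $p_b$ be the maximiser defining $g(t_b)$. Their sum $P$ is at most $2\lambda s_a\le\frac12$. Taking $p_c=1-P$ gives
$$\log(\psi_a/y_c)\ge\sum_{b\ne c}\varphi_{t_b}(p_b)-\varphi_{t_c}(P)\ge\sum_{b\ne c}g(t_b)-g(t_c).\qquad\square$$

Fix these weights. Number the vertices so that $s_{a_1}\ge\dots\ge s_{a_r}$ and $1=y_1\le\dots\le y_r$, where $y_i=y_{b_i}$. Put $U=\{a_1,\dots,a_k\}$ and $W=\{b_1,\dots,b_k\}$, and fix a perfect matching $M$ of $G-U-W$.

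For an edge $v=ab\in M$ write $y_v=y_b$, $\psi_v=\psi_a$ and $s_v=s_a$. Set
$$\sigma_v=\log(\psi_v/y_v)\ge0,\qquad \sigma=\sum_{v\in M}\sigma_v,\qquad Y=\sum_{b\in B}y_b\ge r.$$

**Lemma 5.** *Put $C=e^{\sigma-k}(4\sigma+3k/2)^{-k}$.*

*(a) $m(G)\ge C\,(k-1)!\,(r-k-1)^k$.*

*(b) If $k\ge3$, then $m(G)\ge C\,Y(r-k-1)^{k-1}$.*

*(c) If $k=2$, then $m(G)\ge C\,Y\xi$, where $\xi=|E(G-a_1-b_1)|-2(r-1)$.*

*Proof.* For $1\le j\le k$ let $d_j(b)$ be the degree of $b$ in $G-\{a_1,\dots,a_{j-1}\}$. Thus $d_j(b)\ge k+2-j\ge2$. Put $L_j=\sum_b(d_j(b)-2)y_b$.

Take $\lambda=1/(4s_{a_j})$. Every $b$ has a neighbour outside $U$, so $\lambda y_b\le\frac14$. For $j\le i\le k$, (1) gives $\sum_{b\in N(a_i)}g(\lambda y_b)\le\frac38$. If $a$ is an end of $v\in M$, Lemma 4(c) gives $\sum_{b\in N(a)}g(\lambda y_b)\le\sigma_v+2g(\lambda y_v)$. Summing over $a_j,\dots,a_r$, we get
$$\lambda L_j\le\sum_b(d_j(b)-2)g(\lambda y_b)\le\sigma+3k/8.$$
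Thus $s_{a_j}\ge L_j/(4\sigma+3k/2)$. Lemma 4(a) and (b) now yield
$$m(G)\ge e^{\sigma-k}\,\frac{s_{a_1}\cdots s_{a_k}}{y_1\cdots y_k}\ge C\,\frac{L_1\cdots L_k}{y_1\cdots y_k}.\tag{2}$$

For $j<k$ we have $L_j\ge(k-j)Y$, and $Y\ge(r-k+1)y_k$. Every vertex of $A$ has at least three neighbours outside $\{b_1,\dots,b_{k-2}\}$. Therefore
$$\sum_{i\ge k-1}(d_k(b_i)-2)\ge3(r-k+1)-2(r-k+2)=r-k-1,$$
and so $L_k\ge(r-k-1)y_{k-1}$.

Pairing $L_k$ with $y_{k-1}$ in (2) proves (a). If $k\ge3$, we can also pair $L_1\ge Y$ with $y_1=1$, which proves (b). If $k=2$, use $L_1\ge Y$ and $L_2\ge y_2\sum_{i\ge2}(d_2(b_i)-2)=\xi y_2$ to get (c). $\square$

*Proof of Theorem 3.* The inequality $x\le e^{x-1}$ at $x=\sigma/k+3/8$ gives $C\ge(4k)^{-k}e^{-3k/8}$. Apply Lemma 5(a), using $k!\ge(k/e)^k$ and $4e^{11/8}<16$. $\square$

## 4. Extracting an acyclic network

A *$j$-network* is an acyclic digraph without parallel arcs, with vertex partition $S,I,T$ and $I\ne\varnothing$, such that:

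- every arc goes from $S$ to $I$, lies within $I$, or goes from $I$ to $T$;
- every vertex of $I$ has in-degree and out-degree at least $j$.

Paths in digraphs are directed, and a single vertex counts as a path. A *route* is a path from $S$ to $T$. Let $\mu_i$ be the number of sets of $i$ routes with distinct first vertices and distinct last vertices. Routes in such a set may meet in $I$.

Let $D=D(U,W,M)$ be the digraph obtained by directing all edges of $G$ from $A$ to $B$ and contracting $M$. Its vertex set is $U\cup M\cup W$, and each vertex in $M$ has in-degree and out-degree at least $k$.

**Lemma 6.** *Let $0<\varepsilon<1$ and $K=Ye^\sigma/(\varepsilon r)$. There is a partition of $V(D)$ into $S\supseteq U$, $I$ and $T\supseteq W$ with the following properties.*

*(a) No arc enters $S$ from outside, no arc leaves $T$, and $D[I]$ is acyclic.*

*(b) $|I|\ge(1-2\varepsilon)r-k-400\sigma K^3$.*

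*(c) If $I\ne\varnothing$, then $D$ contains a $k$-network on $S,I,T$ that includes $D[I]$, has at most $m(G)$ sets of $k$ vertex-disjoint routes, and satisfies*
$$m(G)\ge\mu_k-128k^2\varepsilon^{-2}K^4r\,(4kKr)^{k-2}.$$

*Proof.* **The set $S$.** The half-open intervals $[\log y_v,\log\psi_v)$, for $v\in M$, have total length $\sigma$. They cannot cover the closed interval $[\log K-\sigma,\log K]$. Choose an uncovered point $\log\tau$ in it.

Call $v\in M$ *light* if $y_v\le\tau$. In that case $\psi_v\le\tau\le K$. By Lemma 4(b), $s_v\le eK$ and every out-neighbour of $v$ is light or lies in $W$. Let $S$ consist of $U$ and the non-light vertices of $M$. No arc enters $S$, and $|S\setminus U|\le Y/\tau\le\varepsilon r$.

**Good and bad vertices.** Call a light vertex $v$ *good* if $\sum_{v\to w}y_w\le y_v+\frac12$, and *bad* otherwise. For bad $v$, apply Lemma 4(c) with $\lambda=1/(12K^2)\le1/(4s_v)$. By (1),
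$$\sigma_v\ge\lambda/2-2\lambda^2K^2=1/(36K^2).$$
So there are at most $36\sigma K^2$ bad vertices.

A good vertex $v$ has at least two out-neighbours, each of weight at least one. Each of them therefore has weight at most $y_v-\frac12$. Hence the good vertices induce an acyclic digraph.

For $v$ light or in $W$, let $\nu(v)$ count the paths starting at $v$ in which every vertex except possibly the last is good. We claim that
$$\nu(v)\le4y_v-3.\tag{3}$$
If $v$ is not good, then $\nu(v)=1$. If $v$ is good, induction on the weight gives
$$\nu(v)\le1+\sum_{v\to w}(4y_w-3)\le1+(4y_v+2)-6.$$

**The sets $T$ and $I$.** Call a good vertex *popular* if more than $4K/\varepsilon$ paths of good vertices end at it. By (3), at most $\varepsilon r$ vertices are popular. A good out-neighbour of a popular vertex is popular.

Let $T$ consist of $W$, the popular vertices, the bad vertices, and the good vertices reachable from a bad vertex through good vertices. No arc leaves $T$. By (3), a bad vertex $v$ accounts for at most $1+\sum_{v\to w}\nu(w)\le4s_v<11K$ vertices. Thus $|T\setminus W|\le\varepsilon r+400\sigma K^3$.

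Let $I$ be the set of remaining vertices. They are good and not popular. This proves (a) and (b).

**The network.** Keep all arcs with tail in $I$. For each $v\in I$, keep $k$ of its arcs from $S$, or all of them if it has fewer. This gives a $k$-network.

By (3) there are at most $4kKr$ routes. At most $k\cdot(4K/\varepsilon)\cdot4K$ of them pass through any given vertex of $I$. So at most $128k^2\varepsilon^{-2}K^4r$ unordered pairs of routes meet in $I$. To prove (c), it remains to show that different sets of $k$ disjoint routes give different perfect matchings.

Let $G_S[A_S,B_S]$ and $G_T[A_T,B_T]$ be the induced subgraphs of $G$ corresponding to $S$ and $T$. Then $|A_S|=|B_S|+k$ and $N(B_S)\subseteq A_S$. For a $k$-set $U'\subseteq A_S$, a perfect matching of $G-U'-W$ must match $B_S$ onto $A_S\setminus U'$. The same argument applies to $T$. Hence:

$(*)$ *For all $k$-sets $U'\subseteq A_S$ and $W'\subseteq B_T$, both $G_S-U'$ and $G_T-W'$ have perfect matchings.*

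Given $k$ disjoint routes, take the edges corresponding to their arcs, together with the edges $v\in I$ that lie on none of the routes. By $(*)$ this matching extends to a perfect matching of $G$, using only edges of $G_S$ and $G_T$. The routes can be recovered from it. $\square$

## 5. Counting routes

In a network put $n=|I|$. Let $\beta n$ be the number of arcs within $I$, and let $\gamma n$ be the number of paths within $I$ having at least two arcs. Put $\beta^*=\min\{\beta,\frac12\}$.

Deleting one vertex of $S$ and one of $T$ from a $j$-network leaves a $(j-1)$-network with the same $n,\beta,\gamma$.

**Lemma 7.** *A $j$-network with $j\ge2$ has $\mu_1\ge\bigl(j^2+j(j-2)\beta+(j-1)^2\gamma\bigr)n$.*

*Proof.* Let $E_S$ be the number of arcs leaving $S$, and let $p_v$ be the number of paths from $S$ to $v\in I$. Counting nontrivial paths from $S$ by their last arc gives $\mu_1+\sum_v p_v=E_S+\sum_v p_vd^+(v)$. That is,
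$$\mu_1=E_S+\sum_{v\in I}p_v\,(d^+(v)-1).\tag{4}$$

Let $q_v$ count the paths within $I$ ending at $v$. With sums over the in-neighbours $u\in I$ of $v$,
$$p_v-1=d^-(v)-1+\sum_u(p_u-1),\qquad q_v=1+\sum_u q_u.$$
By induction, $p_v\ge1+(j-1)q_v$. Substitute this in (4), together with $d^+(v)\ge j$, $E_S\ge(j-\beta)n$ and $\sum_v q_v=(1+\beta+\gamma)n$. $\square$

**Lemma 8.** *In a 2-network,*
$$\mu_2\ge\tfrac{21}{16}n^2\qquad\text{and}\qquad(9+3\beta+4\gamma)\,\mu_2\ge(18+\beta^*/6)\,n^2.$$

*Proof.* Let $\alpha^-$ be the proportion of vertices of $I$ having an in-neighbour in $I$, and $\alpha^+$ the proportion having an out-neighbour in $I$. Put $u=\min\{\alpha^-,2\alpha^+\}$ and $w=\min\{\alpha^+,2\alpha^-\}$. Then
$$u,w\le1,\quad u\le2w,\quad w\le2u,\quad\beta\ge\max\{u,w\},\quad\gamma\ge u+w-1.\tag{5}$$
The last inequality holds because a vertex with both kinds of neighbour is the middle of a two-arc path.

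Delete any one vertex of $S$. Every vertex of $I$ is still reachable from $S$, so by (4) at least $(1-\alpha^-)n+n$ routes remain. Also, each vertex of $I$ with no out-neighbour in $I$ is the penultimate vertex of at least two remaining routes. So at least $(2-u)n$ routes avoid any given vertex of $S$. Symmetrically, at least $(2-w)n$ avoid any given vertex of $T$.

We first prove
$$\mu_2/n^2\ge\max\bigl\{\tfrac{21}{16},\ 2-\tfrac12(u^2+w^2)\bigr\}.\tag{6}$$
Put $\Pi=\mu_1/n$, so that $\Pi\ge4+\gamma$ by Lemma 7. Let $s^*\in S$ and $t^*\in T$ be vertices lying on the most routes. Let $\rho n$ be the smaller of $\mu_1/2$ and the number of routes avoiding $s^*$. Define $\kappa n$ in the same way from $t^*$. Then $2-u\le\rho\le\Pi/2$ and $2-w\le\kappa\le\Pi/2$.

*Case 1: $\rho=\Pi/2$ or $\kappa=\Pi/2$.* By symmetry assume $\rho=\Pi/2$.

Nonnegative numbers, none exceeding half their sum, are the side lengths of a closed, possibly degenerate, plane polygon. So we can assign plane unit vectors to $S$ with $\sum_\pi z_\pi=0$, where $z_\pi$ is the vector at the first vertex of the route $\pi$.

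Likewise we can assign unit vectors to $T$ with $|\sum_\pi z'_\pi|=(\Pi-2\kappa)n$, where $z'_\pi$ is the vector at the last vertex. If $\kappa=\Pi/2$, use a polygon again. Otherwise give $t^*$ one vector and all other vertices its negative.

The product $(1-z_\pi\cdot z_{\pi'})(1-z'_\pi\cdot z'_{\pi'})$ is at most 4, and it vanishes when $\pi$ and $\pi'$ share an end. Summing over ordered pairs of routes gives
$$8\mu_2\ge\mu_1^2-\Bigl|\sum z_\pi\Bigr|^2-\Bigl|\sum z'_\pi\Bigr|^2+\Bigl|\sum z_\pi\otimes z'_\pi\Bigr|^2\ge4\kappa(\Pi-\kappa)n^2.$$
Since $\Pi\ge4$ and $2-w\le\kappa\le\Pi/2$,
$$\tfrac12\kappa(\Pi-\kappa)\ge2-\tfrac12w^2\ge\tfrac32.\tag{7}$$
This proves (6) in Case 1.

*Case 2: $\rho,\kappa<\Pi/2$.* Let $xn$ routes avoid both $s^*$ and $t^*$. Pair these with the routes using both. Also pair the routes using only $s^*$ with those using only $t^*$. This gives
$$\mu_2/n^2\ge F(\rho,\kappa):=x(\Pi-\rho-\kappa+x)+(\rho-x)(\kappa-x).$$
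For fixed $x$ and $\Pi$, the function $F$ is affine in each variable. Its minimum on a rectangle is therefore attained at a corner.

For all $\kappa'$ we have $F(\Pi/2,\kappa')=\frac12\kappa'(\Pi-\kappa')+\frac12(\kappa'-2x)^2$, and $F$ is symmetric. As in (7), these values are at least $\frac32$ for $1\le\kappa'\le\Pi/2$, and at least $2-\frac12w^2$ for $2-w\le\kappa'\le\Pi/2$. Considering the rectangles $[2-u,\Pi/2]\times[2-w,\Pi/2]$ and $[1,\Pi/2]^2$, we therefore only need to bound $F(2-u,2-w)$ and $F(1,1)$.

For the first, $\Pi\ge4$ gives
$$F(2-u,2-w)\ge(2-u)(2-w)-2x(2-u-w)+2x^2\ge2-\tfrac12(u^2+w^2).$$

For the second, note that the $xn$ routes avoiding $s^*$ and $t^*$ cover $I$. Assign each vertex of $I$ to one such route containing it. Suppose there are $\theta n\le xn$ nonempty classes, of sizes $n_i$. Any two nonconsecutive vertices of a class are the ends of a path within $I$ having at least two arcs. By Cauchy–Schwarz,
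$$\gamma\ge\frac1n\sum_i\binom{n_i-1}{2}\ge\frac1{2\theta}-\frac32+\theta.$$
Hence
$$F(1,1)\ge1+x\gamma+2x^2\ge1+\theta\gamma+2\theta^2\ge\tfrac32-\tfrac32\theta+3\theta^2\ge\tfrac{21}{16}.$$
This completes the proof of (6).

It remains to deduce the second assertion. Put $s=u+w$. By (5), we have $\beta\ge s/2$, $u^2+w^2\le\frac59s^2$ and $u^2+w^2\le1+(s-1)^2$. If $s\le1$, then
$$(9+3\beta)\bigl(2-\tfrac5{18}s\bigr)=18-\tfrac52s+\beta\bigl(6-\tfrac56s\bigr)\ge18+\beta/6,$$
which suffices. If $s\ge1$, then $9+3\beta+4\gamma\ge5+\frac{11}2s$, and (6) gives the following bounds.

| Range of $s$ | Lower bound for $\mu_2/n^2$ | Its product with $5+\frac{11}2s$ at the endpoints |
|---|---|---|
| $[1,\frac32]$ | $2-\frac5{18}s^2$ | $217/12$ and $583/32$ |
| $[\frac32,\frac85]$ | $\frac32-\frac12(s-1)^2$ | $583/32$ and $18.216$ |
| $[\frac85,2]$ | $\frac{21}{16}$ | $18.1125$ and $21$ |

Each product is concave on its interval, and every endpoint value is at least $18+\frac1{12}$. $\square$

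**Lemma 9.** *A $k$-network with $k\ge3$ has $\mu_k\ge(1+\beta^*/108)\,k!\,n^k$.*

*Proof.* The number $k\mu_k$ is the sum, over all routes, of $\mu_{k-1}$ for the network obtained by deleting the two ends of that route. For $k=3$, Lemmas 7 and 8 give $3\mu_3\ge(18+\beta^*/6)n^3$. For $k>3$, use induction and $\mu_1\ge k^2n$. $\square$

## 6. Braces

**Lemma 10.** *Let $G[A,B]$ be a brace of rank $r\ge6$, and let $a\in A$ and $b\in B$. Put $H=G-a-b$, $q=r-1$ and $\xi=|E(H)|-2q$. Then $\xi\ge0$, and:*

*(a) if $\xi=0$, then $G$ is the biwheel or the extended biwheel;*

*(b) if $\xi=1$, then $m(G)\ge(r-2)^2+\lfloor r(r-1)/6\rfloor=m(\Theta_r)$, with equality only if $G\cong\Theta_r$;*

*(c) if $2\le\xi\le q/4$, then $m(G)\ge\frac54q^2-4\xi q$.*

*Proof.* By (P), $H$ is 1-extendable, and hence 2-connected. So $\xi\ge0$. Each vertex of degree two in $H$ is adjacent to $a$ or $b$, according to its colour. If $\xi=0$, then $H$ is a cycle, which proves (a).

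A *pair* will mean two vertices $x,x'$ of opposite colours, both of degree two in $H$. Matching them to $a$ and $b$ gives
$$m(G)\ge\sum_{\text{pairs}}m(H-x-x'),\tag{8}$$
and every term is at least one.

(b) Here $H$ consists of three paths joining two cubic vertices of opposite colours. So $G$ has some $\Theta(t_1,t_2,t_3)$ as a spanning subgraph, and the sum in (8) counts the perfect matchings of that subgraph exactly.

A pair on two different paths contributes 1. A pair on one path contributes 2 if its deletion splits the interior of that path into segments of even order, and 1 otherwise. Thus
$$m(\Theta(t_1,t_2,t_3))=(r-2)^2+\sum_i\binom{t_i+1}{2}.$$
The last sum is smallest exactly when the $t_i$ are as equal as possible, and it then equals $\lfloor r(r-1)/6\rfloor$. Any further edge of $G$ increases the count.

(c) Put $h=m(H)$. By (M), $h\ge\xi+2\ge4$. Call a vertex $v$ of degree $d_v\ge3$ in $H$ a *branch vertex*. The sum of $d_v-2$ over each colour class is $\xi$. So there are at most $2\xi$ branch vertices, and at least $(q-\xi)^2$ pairs.

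The edges of $H$ split into *threads*: paths joining two distinct branch vertices whose internal vertices have degree two. There are at most $3\xi$ threads, because $d_v\le3(d_v-2)$ at every branch vertex. If thread $i$ has $\ell_i$ internal vertices, put $c_i=\max\{0,\lfloor(\ell_i-1)/2\rfloor\}$. Then $c_i\ge\ell_i/2-1$, so $\sum_i c_i\ge q-4\xi$.

Call $m(H-x-x')-1$ the *surplus* of a pair. Suppose that an $x$–$x'$ path alternates with respect to each of $j$ perfect matchings, and begins and ends with a matching edge. Switching along the path shows that the surplus is at least $j-1$. We apply this in two ways.

*Pairs within thread $i$.* Every perfect matching of $H$ uses one of the two alternating patterns along the thread. Say these occur $h'$ and $h''$ times, where $h',h''\ge1$ and $h'+h''=h$. Each pattern provides a path as above for at least $\binom{c_i+1}2$ pairs, and these two sets of pairs are disjoint. So the surplus within the thread is at least $(h-2)c_i^2/2$.

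*Pairs on threads $i\ne j$ with a common end $v$.* Let $h_i\ge1$ perfect matchings use the edge of thread $i$ at $v$. The $h_i$ at $v$ sum to $h$. Take $x$ on thread $i$ of colour opposite to $v$, and $x'$ on thread $j$ of the same colour as $v$. There are at least $c_ic_j$ such pairs. The path through $v$ shows that each has surplus at least $h_i-1$.

Let $C_v$ be the sum of the $c_i$ over the threads at $v$. Each pair above is associated with at most two branch vertices. So the total surplus is at least $\sum_vQ_v$, where
$$Q_v=\frac{h-2}4\sum_{i\text{ at }v}c_i^2+\frac12\sum_{i\text{ at }v}(h_i-1)\,c_i(C_v-c_i).$$

We claim that $Q_v\ge\dfrac{(h-2)C_v^2}{8(d_v-2)}$. If $d_v\ge4$, this follows from $\sum c_i^2\ge C_v^2/d_v$ and $d_v\le2(d_v-2)$. If $d_v=3$, then $\sum(h_i-1)=h-3\ge(h-2)/2$. Number the threads at $v$ so that $i=1$ minimises $c_i(C_v-c_i)$. Then
$$Q_v\ge\frac{h-2}4\Bigl(c_1^2+\tfrac12(C_v-c_1)^2+c_1(C_v-c_1)\Bigr)\ge\frac{h-2}8\,C_v^2.$$

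Now $\sum_v(d_v-2)=2\xi$, $\sum_vC_v=2\sum_ic_i$ and $h-2\ge\xi$. Cauchy–Schwarz gives $\sum_vQ_v\ge\frac14(\sum_ic_i)^2$. By (8),
$$m(G)\ge(q-\xi)^2+\tfrac14(q-4\xi)^2\ge\tfrac54q^2-4\xi q.\qquad\square$$

*Proof of Theorem 1.* We first check that $\Theta_r$ is a brace for $r\ge6$. Let $a\in A$ and $b\in B$ be its hubs, and let $u\in A$ and $v\in B$ be the ends of its three paths. The graph $\Theta_r-a-b$ is 1-extendable. Let $X\subseteq A$ with $1\le|X|\le r-2$. We need $|N(X)|\ge|X|+2$.

If $X\subseteq\{a,u\}$, this holds because $u$ has degree 3 and $a$ has degree $r-2\ge4$. Otherwise $b\in N(X)$. If $a\notin X$, apply (P) to $\Theta_r-a-b$. If $a\in X$, then $N(X)\supseteq B\setminus\{v\}$, and $v\notin N(X)$ forces $|X|\le r-3$. So $\Theta_r$ is a brace.

Now let $G$ be any brace of rank $r\ge10^{40}$ with $m(G)\le m(\Theta_r)$. Then $m(G)<\frac76q^2$, where $q=r-1$. Take the weights of Section 3 with $k=2$, and let $\xi$ be as in Lemma 5(c). By Lemma 10(a) and (b), it suffices to show that $\xi\le1$.

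Suppose $\xi\ge2$. Lemma 10(c) then forces $\xi>q/48$. By Lemma 5(c),
$$Ye^\sigma\le56e^2(4\sigma+3)^2q<420(4\sigma+3)^2r.$$
We have $Y\ge r$, and $e^\sigma/(4\sigma+3)^2>800$ for all $\sigma\ge15$. Hence $\sigma<15$ and $Ye^\sigma<2\cdot10^6r$.

Apply Lemma 6 with $\varepsilon=1/50$, so that $K<10^8$. It gives
$$|I|\ge0.96r-2-6\cdot10^{27}\ge0.95r.$$
By Lemmas 6(c) and 8,
$$m(G)\ge\tfrac{21}{16}(0.95r)^2-1.28\cdot10^{38}r>1.17r^2>\tfrac76q^2,$$
a contradiction. $\square$

## 7. Proof of Theorem 2

Fix $k\ge3$. Constants in $O(\cdot)$ depend only on $k$. Choose $\varepsilon>0$ small in terms of $k$, and then let $r$ be large in terms of $k$ and $\varepsilon$. Suppose that $G$ is $k$-extendable of rank $r$ and
$$m(G)\le(k!)^2\binom{r-k}k\le k!\,r^k.\tag{9}$$
We show that $G\cong J_{k,r}$.

**Step 1: most vertices of $I$ are isolated in $D[I]$.** Lemma 5(b) and (9) give $Ye^\sigma=O\bigl((4\sigma+3k/2)^kr\bigr)$. Since $Y\ge r$, it follows that $\sigma=O(1)$ and $Y=O(r)$.

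Apply Lemma 6. Here $K=O(1/\varepsilon)$, so for large $r$ we have $n=|I|\ge(1-3\varepsilon)r$. By Lemmas 6(c) and 9,
$$k!\,r^k\ge(1+\beta^*/108)\,k!\,n^k-\varepsilon r^k.$$
Hence $\beta=O(\varepsilon)$. The set $I_0$ of isolated vertices of $D[I]$ therefore has size at least $(1-O(\varepsilon))r$.

**Step 2: most of them share their neighbours.** For each $v\in I_0$, fix a set of $k$ in-neighbours and a set of $k$ out-neighbours in the network. Call this pair of sets the *type* of $v$.

Any $k$ sets of size $k$ have at least $k!$ systems of distinct representatives, by greedy choice. They have more if two of the sets differ: put those two first, and note that the first representative can be chosen outside the second set. So Lemma 6(c) gives
$$m(G)\ge(k!)^2\binom{|I_0|}k+Z,$$
where $Z$ counts the $k$-subsets of $I_0$ containing two different types.

By (9), $Z=O(\varepsilon r^k)$. Thus at least $(1-O(\varepsilon))r^k/k!$ of the $k$-subsets have a single type. Let $I_1$ be a largest class of vertices of one type, and put $n_1=|I_1|$. There are at most $rn_1^{k-1}/k!$ single-type subsets, so $n_1\ge(1-O(\varepsilon))r$. Writing $n'=r-k$, we may therefore assume
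$$2\binom{n_1}k>\binom{n'}k,\qquad\binom{n_1-1}{k-1}\ge\frac9{10}\binom{n'-1}{k-1}.\tag{10}$$

**Step 3: an acyclic digraph on the whole graph.** The type of $I_1$ corresponds to $k$-sets $U'\subseteq A_S$ and $W'\subseteq B_T$. By $(*)$, there is a perfect matching $M'$ of $G-U'-W'$ consisting of $I$ and perfect matchings of $G_S-U'$ and $G_T-W'$. Put $D'=D(U',W',M')$.

The vertices of $D'$ fall into three parts, coming from $G_S$, $I$ and $G_T$. By Lemma 6(a), no arc goes backwards in this order, and the middle part is the acyclic digraph $D[I]$. Consequently every directed cycle of $D'$ avoids $I$, and every path contains at most one vertex of $I_1$.

Any $k$ disjoint $U'$–$W'$ paths in $D'$, possibly together with a directed cycle disjoint from them, give a perfect matching of $G$ by switching along them. Different choices give different perfect matchings.

Call $v\in M'$ *full* if it has arcs from all of $U'$ and to all of $W'$. Every vertex of $I_1$ is full. Call a $U'$–$W'$ path *short* if its interior is a single full vertex.

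If $D'$ had a directed cycle, we could combine it with any $k$ disjoint short paths through $I_1$. That would give $m(G)\ge2(k!)^2\binom{n_1}k$, contrary to (9) and (10). So $D'$ is acyclic. After deleting any arcs from $U'$ to $W'$, it is a $k$-network with interior $M'$ of size $n'$.

**Step 4: the exact count.** Let $\ell$ be the number of arcs within $M'$, and let $p$ be the number of vertices of $M'$ that are not full. Each such vertex meets an arc within $M'$, so $p\le2\ell$.

By Lemma 7 there are at least $k^2n'+k(k-2)\ell$ routes, and exactly $k^2(n'-p)$ of them are short. Since $k\ge3$, at least $k^2(p+\ell/3)$ routes are not short. Each of these can be completed by $k-1$ disjoint short routes through $I_1$ in at least $((k-1)!)^2\binom{n_1-1}{k-1}$ ways.

Adding the systems that consist only of short routes, and using (10), we get
$$\frac{m(G)}{(k!)^2}\ge\binom{n'-p}k+\frac9{10}\Bigl(p+\frac\ell3\Bigr)\binom{n'-1}{k-1}.$$
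Since $\binom{n'-p}k\ge\binom{n'}k-p\binom{n'-1}{k-1}$ and $p\le2\ell$, this yields
$$\frac{m(G)}{(k!)^2}\ge\binom{n'}k+\frac\ell{10}\binom{n'-1}{k-1}.$$

By (9), $\ell=0$, and so $p=0$. Thus $G$ contains $J_{k,r}$ as a spanning subgraph. Any further edge would increase the number of perfect matchings, so $G\cong J_{k,r}$. $\square$
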